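\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\prt}{\partial}
\newcommand{\cD}{{\cal D}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cU}{{\cal U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\,{\rm Im}\,}
\newcommand{\lgl}{\langle}
\newcommand{\rgl}{\rangle}
\newcommand{\hF}{\hat{F}}

\begin{document}

\title{Exact quantization and dynamical localization\\
of maps with a variable time scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An energy balance map with a variable period $T(E)$ is quantized by means of a
time dependent boundary condition. The evolution is unitary in the physical
time, and its Floquet problem reduces without approximation to a quantum map on
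the ladder of photon states. The reduction is used to prove dynamical
localization. If $T(E)$ grows as $|E|^\alpha$ with a non-integer $\alpha>0$,
the quasienergy spectrum is pure point and the energy is bounded for all times.
This holds for every kick strength, every value of Planck's constant, and all
quasimomenta outside a set of Hausdorff dimension zero. For $\alpha>1$ the
classical map has orbits of unbounded energy. The known solution of the linear
model is also corrected.

\noindent PACS numbers: 05.45.Mt, 03.65.Sq
\end{abstract}

\section{Introduction}

A particle that moves freely for a time $T(E)$ between short encounters with a
periodic field obeys the energy balance equations
\be\label{map}
E_{n+1}=E_n+\epsilon\sin\nu t_n,\qquad t_{n+1}=t_n+T(E_{n+1}).
\ee
The form of the period selects the application. It diverges logarithmically at
a separatrix \cite{ZF,Ch}, it is proportional to $|E|^{-3/2}$ for comets and
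Rydberg atoms \cite{Pe,CGS}, and it grows as $E^{1/2}$ for a ball bouncing on a
vibrating plate. We measure time in units of $1/\nu$ and energy in units of
$\hbar\nu$, so that the kick strength becomes $k=\epsilon/\hbar\nu$. The action
of one flight is $S(E)=\int^E T(E')dE'$. The function inverse to $S/2\pi$ is
the unperturbed Hamiltonian $h(I)$, with the frequency $h'=\Omega=2\pi/T$.

If $(E,t)$ is quantized as a canonical pair \cite{CGS}, the result is a unitary
map on the ladder of energies $\lambda+j$, $j\in\Z$,
\be\label{formal}
K\,{\rm diag}\big(e^{iS(\lambda+j)}\big),\qquad
K_{jj'}=i^{\,j-j'}J_{j-j'}(k),
\ee
where $J_l$ is the Bessel function. Its iterations count encounters and do not
measure time. To remove this defect, Iomin, Fishman and Zaslavsky \cite{IFZ}
passed to action--angle variables and quantized the Hamiltonian
\be\label{ifz}
h\Big(\hat m+\kappa-\frac{k}{2\pi}\cos t\Big)
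-\frac{k}{\pi}\sin t\sum_{l\geq1}\frac{\sin l\theta}{l},
\qquad \hat m=-i\prt_\theta ,
\ee
where $\kappa$ is a quasimomentum. Their Floquet equation resembles an Anderson
chain, which points to dynamical localization \cite{FGP}. That treatment is
semiclassical. The relation between the spectra of (\ref{ifz}) and
(\ref{formal}) was not determined, and localization was inferred by analogy.

The rigorous results known to us do not settle these questions. For the kicked
rotor, localization was proved by Bourgain for weak kicks \cite{Bo}. It was
recently proved at all couplings for nearest neighbor chains with a tangent
\cite{SW} or a monotone \cite{JSY} potential of a quadratic phase. Chains with
the potential $\cos(j^\beta)$ were introduced as models of pseudorandomness
\cite{GF}, and have no absolutely continuous spectrum for non-integer $\beta>1$
\cite{LS}. In the physical time, a growing period means that the gaps between
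the levels shrink. For such driven systems, absence of absolutely continuous
spectrum \cite{Ho3} and power law bounds on the energy \cite{DLS} are known for
smooth perturbations. The bounds of \cite{DLS} require a small perturbation
whose matrix elements decay faster than $|m-m'|^{-2}$. In (\ref{ifz}) the decay
is only $|m-m'|^{-1}$, and the strength is arbitrary.

In this paper we construct a Hamiltonian that agrees with (\ref{ifz}) to the
leading order in $\hbar$, and whose Floquet problem is exactly a map of the
form (\ref{formal}). For $T\sim|E|^\alpha$ with a non-integer $\alpha>0$, we
prove that its spectrum is pure point and that its energy stays bounded, with no
smallness assumption. The Hamiltonian is defined in Sec.~2. The reduction
(Theorem~1) and the linear model are treated in Sec.~3. Localization
(Theorem~2) is proved in Sec.~4, and Sec.~5 contains a summary.

\section{Exact Hamiltonian in the physical time}

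The following condition on the period is assumed throughout.

\medskip\noindent
{\bf (A)} {\it The function $T:\R\to(0,\infty]$ is locally integrable. The
frequency $\Omega=2\pi/T$ is continuous, $V=\sup\Omega+{\rm Var}\,\Omega$ is
finite, and $\Omega$ does not vanish at the levels $h_m=h(m)$, $m\in\Z$.}

\medskip\noindent
A logarithmic separatrix is allowed. The last requirement holds for almost every
choice of the additive constant in $S$. The kick is described by the phase
\be\label{gamma}
\gamma(t)=f(t)-2\pi\kappa ,
\ee
where $f$ is real analytic, $2\pi$-periodic and of zero mean. The energy gained
in a kick is $-\dot\gamma$, so that (\ref{map}) corresponds to $f=k\cos t$.
Below, $C$ and $c$ are positive constants that may change from line to line,
and $X\asymp Y$ means $cY\leq X\leq CY$.

\subsection{Boundary condition}

Let $H_0={\rm diag}(h_m)$ on $\ell^2(\Z)$ and $v_m=T(h_m)^{-1/2}$. The number
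$v_m$ is the amplitude of the flux of the state $m$ through the point of the
kick. Formally, the Hamiltonian is
\be\label{ham}
H(t)=H_0-2\tan\frac{\gamma(t)}{2}\,|v\rgl\lgl v| .
\ee
Since $v\notin\ell^2$, we define it by a boundary condition, as is usual for
singular rank one perturbations \cite{AK}. The poles of the tangent then cause
no difficulty.

The difference between $2\pi v_m^2=h'(m)$ and $h_{m+1}-h_m$ is at most the
variation of $h'$ on $[m,m+1]$. Hence the distribution function of the measure
$\sum_m v_m^2\delta(E-h_m)$ differs from $E/2\pi$ by at most $CV$. Integration
by parts shows that
\be\label{M}
M(z)=\lim_{X\to\infty}\sum_{|h_m|\leq X}\frac{v_m^2}{h_m-z}
\ee
is a meromorphic function with $|M(z)-i/2|\leq CV/\im z$ for $\im z>0$. It is
real on the real axis and has a positive imaginary part above it. Therefore
\be\label{Theta}
\Theta(z)=\frac{M(z)-i/2}{M(z)+i/2}\qquad\mbox{obeys}\qquad
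|\Theta(z)|<1,\quad|\Theta(z)|\leq\frac{CV}{\im z}\quad(\im z>0).
\ee
On the real axis $\Theta(E)=e^{i\phi(E)}$, with a real analytic phase $\phi$.

Let $\cD$ consist of the vectors $\psi=\psi^0+a(H_0-i)^{-1}v$, where $\psi^0$
is in the domain of $H_0$ and $a$ is a number. On $\cD$ we put
\be
(L\psi)_m=h_m\psi_m-av_m,\qquad
b=\lim_{X\to\infty}\sum_{|h_m|\leq X}v_m\psi_m,\qquad
\Gamma_\pm\psi=b\pm\frac{i}{2}a .
\ee
The operator $L$ is a one-dimensional extension of $H_0$. It is closed, and
$\Gamma_\pm$ are continuous in the norm $\|\psi\|_\cD=\|L\psi\|+\|\psi\|$.
Summation over $|h_m|\leq X$, followed by $X\to\infty$, gives Green's identity
\be\label{green}
\lgl\psi,L\chi\rgl-\lgl L\psi,\chi\rgl=
i\left(\overline{\Gamma_+\psi}\,\Gamma_+\chi-
\overline{\Gamma_-\psi}\,\Gamma_-\chi\right).
\ee
Thus $\Gamma_+$ is the amplitude of the wave that starts a flight, and
$\Gamma_-$ is that of the wave that ends it. For $\im z\geq0$, the kernel of
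$L-z$ is spanned by
\be\label{g}
g_z=\frac{(H_0-z)^{-1}v}{M(z)+i/2},\qquad
\Gamma_+g_z=1,\qquad\Gamma_-g_z=\Theta(z),
\ee
where $g_z$ is defined by continuity at $z=h_m$. For real energies
(\ref{green}) gives
\be\label{overlap}
\lgl g_E,g_{E'}\rgl=i\,\frac{1-e^{i\phi(E')-i\phi(E)}}{E'-E},\qquad
\|g_E\|^2=\phi'(E)>0 .
\ee
Since $\Theta=1$ exactly at the levels, we may fix the branch by
$\phi(h_m)=2\pi m$.

Two estimates will be needed. Let $A$ be the restriction of $L$ to
$\Gamma_+\psi=0$. For $\im z>0$, the equation $(A-z)\chi=\xi$ is solved by
subtracting a multiple of $g_z$ from $(H_0-z)^{-1}\xi$. So $A$ has a compact
resolvent, and by (\ref{g}) it has no eigenvalues with $\im z\geq0$. Applying
$(A-z)^{-1}$ to $(L-z)\psi$, we obtain
\be\label{est1}
\|\psi-(\Gamma_+\psi)g_z\|_\cD\leq C_z\|(L-z)\psi\|,\qquad\im z\geq0 .
\ee
For $\chi=\psi-(\Gamma_+\psi)g_z$, Eq.~(\ref{green}) gives
$|\Gamma_-\chi|^2\leq2\|\chi\|\,\|(L-z)\psi\|-2\im z\,\|\chi\|^2$. Hence
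\be\label{est2}
|\Gamma_-\psi-\Theta(z)\Gamma_+\psi|^2\leq\frac{\|(L-z)\psi\|^2}{2\im z},
\qquad\im z>0 .
\ee

We now define $H(t)$ as the restriction of $L$ to the vectors with
\be\label{bc}
\Gamma_+\psi=e^{i\gamma(t)}\,\Gamma_-\psi .
\ee
This condition reads $a=2b\tan(\gamma/2)$, in agreement with (\ref{ham}). The
operator is symmetric by (\ref{green}). The range of $H(t)-z$ is the whole
space for $\im z>0$, because $1-e^{i\gamma}\Theta(z)\neq0$. Complex conjugation
preserves (\ref{bc}), so the same is true for $\im z<0$. Therefore $H(t)$ is
self-adjoint, with a compact resolvent. Its eigenvalues $E_m(\gamma)$ are
determined by $\phi(E_m)=2\pi m-\gamma$.

\subsection{Phase of the flight}

We show that $\phi$ is close to the classical action. Put $E=h(x)$ and
$G(y,x)=\log\frac{h(y)-h(x)}{y-x}$. Then
$2\pi v_m^2/(h_m-E)=(m-x)^{-1}+\prt_yG(m,x)$. We sum the first term explicitly
and apply Euler's summation formula to the second. If $-m_-\leq m\leq m_+$ is
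the range in (\ref{M}), the two sums contain the terms $\pm\log(m_+/m_-)$,
which cancel. The result is
\be\label{R}
M(h(x))=-\frac12\cot\pi x+R(x),\qquad
R(x)=\frac1{2\pi}\int\Big(y-\lfloor y\rfloor-\frac12\Big)\,
d_y\big[\prt_yG(y,x)\big].
\ee

Suppose that on an interval $|y-x|\leq\ell$, with $\ell\geq1$, one has
$h'(y)\asymp h'(x)$ and $|h^{(l)}(y)|\leq Ch'(x)\ell^{1-l}$ for $l=2,3,4$.
Let $\Delta=\ell h'(x)$ be the corresponding range of energies. Inside the
interval, the formula $G=\log\int_0^1h'(x+s(y-x))ds$ gives
$\prt_y^2G=O(\ell^{-2})$ and $\prt_x\prt_y^2G=O(\ell^{-3})$. Outside it,
$|h(y)-h(x)|\geq c\Delta$ and
\[
d_y[\prt_yG]=\frac{dh'(y)}{h(y)-h(x)}-\frac{h'(y)\,dh(y)}{(h(y)-h(x))^2}
+\frac{dy}{(y-x)^2}.
\]
The total variation of this measure is at most $CV/\Delta$, and differentiation
in $x$ gains a factor $C/\ell$. Since $1/\ell\leq V/\Delta$, we find
$|R|+\ell|R'|\leq CV/\Delta$.

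By (\ref{Theta}), $2M=-\cot(\phi/2)$, and (\ref{R}) becomes
$\cot(\phi/2)=\cot(S/2)-2R$. It follows that $|\phi-S|\leq4|R|$. Also
$\sin^2(\phi/2)=\sin^2(S/2)\,[1+O(R)]$ for $|R|\leq1$, so differentiation of the
same relation gives, for small $V/\Delta$,
\be\label{phase}
\phi(E)=S(E)+O(V/\Delta),\qquad\phi'(E)=T(E)\,[1+O(V/\Delta)] .
\ee
In the semiclassical limit, at a fixed physical energy near which $T$ is finite
and smooth, $V$ is fixed and $\Delta\asymp1/\hbar$. The errors in (\ref{phase})
are then $O(\hbar)$.

To compare with (\ref{ifz}), we expand the wave function in the instantaneous
eigenvectors $e^{i\gamma/2}g_{E_m}/\sqrt{\phi'(E_m)}$. Differentiating
(\ref{overlap}) and using $dE_m/d\gamma=-1/\phi'(E_m)$, we obtain for the
coefficients
\be\label{moving}
i\dot c_m=E_m(\gamma)\,c_m-i\dot\gamma\sum_{m'\neq m}
\frac{c_{m'}}{\sqrt{\phi'(E_m)\phi'(E_{m'})}\,(E_m-E_{m'})} .
\ee
Let $f=k\cos t$. By (\ref{phase}),
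$E_m=h(m+\kappa-\frac{k}{2\pi}\cos t)+O(\hbar)$. For fixed $m-m'$, the coupling
equals $ik\sin t/[2\pi(m-m')]$ up to a relative error $O(\hbar)$. These are the
matrix elements of (\ref{ifz}). Thus $H(t)$ and (\ref{ifz}) are two
quantizations of the same classical system.

\subsection{Unitary evolution}

The domain of $H(t)$ depends on time, so the existence of the evolution
requires a proof. We use a feedback argument of the kind familiar in the theory
of linear systems \cite{We}. Consider first the open problem
\be\label{open}
i\dot p=Lp,\qquad\Gamma_+p(t)=u(t),\qquad y(t)=\Gamma_-p(t),
\ee
with a given input $u$. By (\ref{green}) and the Lumer--Phillips theorem, $-iA$
generates a contraction semigroup. Let $p(0)$ be in the domain of $A$ and
$u\in C_c^\infty(0,\infty)$. Subtraction of $u(t)g_i$ and Duhamel's formula give
a differentiable solution, and (\ref{green}) gives
\be\label{flux}
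\|p(t)\|^2+\int_0^t|y|^2=\|p(0)\|^2+\int_0^t|u|^2 .
\ee
By continuity, the solution extends to all $p(0)\in\ell^2$ and all locally
square integrable $u$. Write $y=y_0+\cT u$, where $y_0$ is the output for
$u=0$. For $p(0)=0$, the Laplace transform
$\hat p(z)=\int_0^\infty e^{izt}p\,dt$ equals $\hat u(z)g_z$. Hence $\cT$
multiplies the transform by $\Theta(z)$. By (\ref{Theta}), its norm in
$L^2(e^{-2\eta t}dt)$ is at most $CV/\eta$.

Now let $\psi_0$ be in the domain of $H(0)$. Take $p(0)=-iL\psi_0$, and
determine the input from
\be\label{feedback}
u=e^{i\gamma}(y_0+\cT u)+i\dot\gamma\Big(\Gamma_+\psi_0+\int_0^tu\Big).
\ee
For large $\eta$ the right hand side is a contraction in
$L^2(e^{-2\eta t}dt)$. So a solution exists, with norm at most
$C\|\psi_0\|_\cD$. Put $\psi(t)=\psi_0+\int_0^tp$. We integrate (\ref{open}) for
smooth data and pass to the limit, using that $L$ is closed. This shows that
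$\psi(t)\in\cD$ and
\[
i\dot\psi=L\psi,\qquad\Gamma_+\psi=\Gamma_+\psi_0+\int_0^tu,\qquad
\Gamma_-\psi=\Gamma_-\psi_0+\int_0^ty .
\]
Equation (\ref{feedback}) states that $e^{-i\gamma}\Gamma_+\psi-\Gamma_-\psi$
is constant. Therefore (\ref{bc}) holds at all times, and $\psi$ is a $C^1$
solution of $i\dot\psi=H(t)\psi$. Such solutions conserve the norm and are thus
unique. Complex conjugation gives the solutions backward in time. We have
obtained a strongly continuous unitary propagator $\cU(t,t')$ that preserves the
domains. From (\ref{flux}), it satisfies
\be\label{short}
\|\psi(t)\|_\cD\leq C\|\psi(t')\|_\cD\qquad\mbox{for }|t-t'|\leq2\pi .
\ee

\section{Reduction to a quantum map}

\subsection{Floquet operator}

Following Howland \cite{Ho}, we define the self-adjoint Floquet operator $\hF$
on $2\pi$-periodic functions $\Phi(t)=\sum_j\Phi_je^{-ijt}$, with the norm
$\|\Phi\|^2=\sum_j\|\Phi_j\|^2$, by
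\[
(e^{-i\sigma\hF}\Phi)(t)=\cU(t,t-\sigma)\Phi(t-\sigma).
\]
Let $K$ be the matrix of multiplication by $e^{if(t)}$ in the basis
$e^{-ijt}$. It is unitary, its elements decay exponentially in $|j-j'|$, and for
$f=k\cos t$ it is the matrix in (\ref{formal}). Put $u_j=\Gamma_+\Phi_j$ and
$y_j=\Gamma_-\Phi_j$. We claim that
\be\label{F}
(\hF\Phi)_j=(L-j)\Phi_j,\qquad u=e^{-2\pi i\kappa}Ky ,
\ee
and that the domain consists of all $\Phi$ for which $\Phi_j\in\cD$,
$\sum_j\|(L-j)\Phi_j\|^2<\infty$, and $u,y\in\ell^2$ obey the second equation.

Denote the operator just described by $F'$. It is symmetric by (\ref{green})
and the unitarity of $K$. Choose $\eta$ so that $|\Theta|\leq1/2$ for
$\im z\geq\eta$, and apply (\ref{est2}) to $\Phi_j$ with $z=j+i\eta$. Since
$\|u\|=\|y\|$, summation over $j$ gives
\be\label{trace}
\|u\|=\|y\|\leq C\|(F'-i\eta)\Phi\| .
\ee
Hence $F'$ is closed. Consider the periodic extensions of the functions
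$\chi(t)\psi(t)$, where $\psi$ is a $C^1$ solution and $\chi$ is smooth and
supported in an interval shorter than $2\pi$. Their span is dense and invariant
under $e^{-i\sigma\hF}$, so it is a core for $\hF$. On these functions both
operators give $-i\dot\chi\psi$. Thus $F'$ is a symmetric extension of a
self-adjoint operator, and $F'=\hF$.

By (\ref{g}) and (\ref{F}), an eigenfunction with the quasienergy $\lambda$ has
the components $\Phi_j=u_jg_{\lambda+j}$, where
\be\label{eig}
KD(\lambda)\,u=e^{2\pi i\kappa}u,\qquad
D(\lambda)={\rm diag}\big(e^{i\phi(\lambda+j)}\big),\qquad
\|\Phi\|^2=\sum_j\phi'(\lambda+j)|u_j|^2 .
\ee
The shift of $j$ by one changes $\hF$ by one. It is therefore sufficient to
consider $0\leq\lambda<1$.

Equation (\ref{eig}) also controls any continuous spectrum. Let $P$ be the
spectral resolution of $\hF$, let $\Phi=P([0,1))\Phi$, and put
$\mu(B)=\|P(B)\Phi\|^2$. By (\ref{trace}), the measures
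$B\mapsto\Gamma_\pm(P(B)\Phi)_j$ have densities $u_j(\lambda)$ and
$y_j(\lambda)$ with respect to $\mu$. Their norms in $L^2(\mu)$ are bounded
uniformly in $j$. Consequently, for $\mu$-almost every $\lambda$,
\be\label{wnorm}
\|u\|_w^2\equiv\sum_j\frac{|u_j|^2}{1+j^2}<\infty,
\ee
and the second equation in (\ref{F}) holds for the densities.

Let $B_r=[\lambda-r,\lambda+r]$. By the differentiation theorem for measures,
for $\mu$-almost every $\lambda$ the densities are the limits of the ratios on
$B_r$, and $\mu(B_r)\geq c_\lambda r$ for small $r$. The vectors
$\psi_r=(P(B_r)\Phi)_j/\mu(B_r)$ satisfy
\[
\|(L-j-\lambda)\psi_r\|\leq r\,\mu(B_r)^{-1/2}\to0 .
\]
By (\ref{est1}), $\psi_r\to u_j(\lambda)g_{\lambda+j}$ in $\cD$. So
$y=D(\lambda)u$, and $u$ solves (\ref{eig}). If $u(\lambda)=0$ on a set $B$,
all components of $P(B)\Phi$ have zero density, and $\mu(B)=0$. We have proved
the following statement.

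\medskip\noindent
{\bf Theorem 1.} {\it Under condition (A), $H(t)$ generates a unitary evolution
in the physical time. A number $\lambda$ is an eigenvalue of $\hF$ if and only
if $KD(\lambda)u=e^{2\pi i\kappa}u$ has a nonzero solution with
$\sum_j[1+\phi'(\lambda+j)]\,|u_j|^2<\infty$. The corresponding wave function
is
\be\label{wave}
\psi(t)=\sum_ju_j\,g_{\lambda+j}\,e^{-i(\lambda+j)t}.
\ee
Every spectral measure of $\hF$ is carried by the values of $\lambda$ at which
this equation has a nonzero solution with $\|u\|_w<\infty$.}

\medskip
The matrix $KD(\lambda)$ is the map (\ref{formal}) with $S$ replaced by $\phi$.
Its eigenphase is the quasimomentum, and the physical quasienergy is the offset
of the photon ladder. The weight $\phi'\approx T$ in (\ref{eig}) converts a
probability per encounter into a probability per unit time.

Time dependent amplitudes are expressed through the same map. For a solution
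$\psi(t)$, let $\hat u_j$ be the Laplace transform of $\Gamma_+\psi$ at $z+j$.
Let $\hat y_{0,j}$ be that of the output of (\ref{open}) with the initial state
$\psi(0)$ and no input. Then (\ref{bc}) reads
$\hat u=e^{-2\pi i\kappa}K(D(z)\hat u+\hat y_0)$. For large $\im z$ this gives
\be
\hat u=\sum_{n\geq0}\big[e^{-2\pi i\kappa}KD(z)\big]^n
e^{-2\pi i\kappa}K\hat y_0 ,
\ee
so that the formal time $n$ appears as a summation index.

\subsection{An exact model}

Let $T$ be constant, $S=TE$ and $f=k\cos t$. Then $R=0$ and $\phi=S$, and
(\ref{moving}) coincides exactly with the Schr\"odinger equation of
(\ref{ifz}). For $u(t)=\sum_ju_je^{-ijt}$, Eq.~(\ref{eig}) becomes the equation
of the linear kicked rotor \cite{GFP},
\be\label{lin}
u(t)=e^{i(k\cos t+\lambda T-2\pi\kappa)}\,u(t-T).
\ee
If $T\notin2\pi\Z$, division of $u$ by $\exp[i\zeta\sin(t+T/2)]$, with $\zeta$
as below, removes the kick and makes the equation diagonal. By Theorem~1 the
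spectrum is pure point, with
\be\label{linsol}
\lambda=\Omega(m+\kappa)-j_0,\qquad
u_j=e^{i(j_0-j)T/2}J_{j_0-j}(\zeta),\qquad\zeta=\frac{k}{2\sin(T/2)} ,
\ee
where $m,j_0\in\Z$. If $T\in2\pi\Z$ and $k\neq0$, Eq.~(\ref{lin}) has no nonzero
solution in $L^2$, and the spectrum is purely continuous.

The quasienergies in (\ref{linsol}) are those found in \cite{IFZ}, but the
eigenfunctions are different. The solution given there occupies one value $m_0$
of the action, with Bessel coefficients $Z_j$ of the argument $k/T$. It
satisfies the Floquet equation only in the row $m=m_0$. In the other rows a term
proportional to $(Z_{j+1}-Z_{j-1})/(m-m_0)$ remains. The argument $k/T$ is the
limit of $\zeta$ at small $T$, and it misses the resonances.

\section{Dynamical localization}

We now suppose, in addition to (A), that the period grows at high energies.

\medskip\noindent
{\bf (B)} {\it There is a non-integer $\alpha>0$ such that $T$ is smooth for
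large $|E|$, and $|T^{(l)}(E)|\asymp|E|^{\alpha-l}$ as $|E|\to\infty$, for each
$l\geq0$.}

\medskip\noindent
An example with a separatrix is $T=|E|^\alpha+\log(1+1/|E|)$. Conditions (A) and
(B) are preserved by a change of units, so they do not restrict $\hbar$ or
$\nu$. Under (B) we may take $\ell=|x|/2$ and $\Delta\asymp|E|$ in
(\ref{phase}). Since $\phi'$ is continuous and positive, this gives
\be\label{high}
\phi(E)-S(E)\to0\quad(|E|\to\infty),\qquad
\phi'(E)\asymp(1+|E|)^\alpha\quad(E\in\R).
\ee

For $\alpha>1$ and $k>0$, the classical energy is not bounded. Consider a
nondecreasing curve $E=E(t)$ over $\pi/6\leq t\leq\pi/3$, at a high positive
energy. The map (\ref{map}) raises it by at least $k/2$ and stretches it in $t$
by a factor of at least $kT'/2\gg1$. The image is again nondecreasing, and it
contains a curve over the same interval modulo $2\pi$. By nested intervals,
there is an orbit with $E_n\geq E_0+nk/2$. The quantum behavior is different.

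\medskip\noindent
{\bf Theorem 2.} {\it Assume (A) and (B), and let $f$ be any real analytic kick
as in (\ref{gamma}). There is $\delta>0$, depending only on $\alpha$, such that
for all $\kappa$ outside a set of Hausdorff dimension zero:

(i) The spectrum of $\hF$ is pure point, and every eigenfunction satisfies
$|u_j|\leq C_ue^{-c|j|^\delta}$.

(ii) For every initial state in the domain of $H(0)$,
\be\label{bounded}
\sup_{t\in\R}\|H(t)\psi(t)\|\leq C_\kappa\big(\|H(0)\psi(0)\|+\|\psi(0)\|\big).
\ee}

The proof has three steps. First we find barriers on the photon ladder. Then we
exclude resonances between the regions that they separate. Finally we return to
the physical time. The use of barriers goes back to \cite{SS,KMP}. Here they are
produced by quantum antiresonance \cite{DES}, which is effective at any kick
strength. In the first two steps all constants are uniform in
$\lambda\in[0,1]$ and in $\kappa$, unless indicated otherwise.

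\subsection{Barriers}

Since $f$ is analytic and has zero mean, $\sum_{l=1}^qf(t-2\pi l/q)$ tends to
zero uniformly as $q\to\infty$. Fix $q$ such that its modulus is at most $1$.
For $f=k\cos t$ one can take $q=2$, and the sum vanishes. For an integer $j_0$
put
\[
D_0={\rm diag}\big(e^{i\sigma+2\pi i(j-j_0)/q}\big),\qquad
\sigma=2\pi\kappa+\pi/q,\qquad U_0=e^{-2\pi i\kappa}KD_0 .
\]
Up to a phase, $D_0$ shifts $t$ by $2\pi/q$. Therefore $U_0^q$ is multiplication
by $-\exp[i\sum_lf(t-2\pi l/q)]$, and $\|1+U_0^q\|\leq1$. It follows that
$\|(1-U_0^q)^{-1}\|\leq1$ and
\be\label{gap}
\|(1-U_0)^{-1}\|=\Big\|\sum_{l=0}^{q-1}U_0^l\,(1-U_0^q)^{-1}\Big\|\leq q .
\ee

The true phases imitate $D_0$ on long windows. We show that there is $\delta>0$
such that, for all large $N$, each of the intervals $\pm[N,2N]$ contains an
integer $j_0$ with
\be\label{window}
\big|e^{i\phi(\lambda+j)}-e^{i\sigma+2\pi i(j-j_0)/q}\big|\leq\frac1{4q}
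\qquad\mbox{for }|j-j_0|\leq N^\delta .
\ee
The point $j_0$ depends on $\lambda$ and $\sigma$.

Let $d=\lfloor\alpha\rfloor+1$ and
$\vartheta=\alpha-\lfloor\alpha\rfloor\in(0,1)$. For $j$ in the chosen interval,
consider the points
\[
X_j=\Big(\frac{S^{(l)}(\lambda+j)}{2\pi\,l!}\Big)_{l=0,\dots,d}\pmod 1 .
\]
Let $p\neq0$ be an integer vector with $|p|=\max|p_l|\leq N^{1/2}$, and let
$p_{l_0}$ be its first nonzero component. Put $s=d+2-l_0\geq2$. By (B), the
$s$-th derivative of $p\cdot X_j$ with respect to $j$ has a modulus
$\asymp\omega$, where $\omega=|p_{l_0}|N^{\vartheta-2}$. The later components
contribute only $O(N^{\vartheta-5/2})$. Under this condition, van der Corput's
estimate (\cite{Ti}, Theorems 5.9, 5.11 and 5.13) reads
\[
\Big|\sum_je^{2\pi ip\cdot X_j}\Big|\leq
C\Big(N\omega^{1/(2Q-2)}+N^{1-2/Q}\omega^{-1/(2Q-2)}\Big),\qquad Q=2^{s-1}.
\]
Here $N^{\vartheta-2}\leq\omega\leq N^{-1/2}$ and $2/Q\geq2/(2Q-2)$. So both
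terms are $O(N^{1-\beta})$, with $\beta=2^{-d-2}\min(\vartheta,1/2)$.

By the Erd\H{o}s--Tur\'an--Koksma inequality \cite{KN}, the fraction of the
points $X_j$ in any box differs from the volume of the box by at most
\[
CN^{-1/2}+\frac CN\sum_{0<|p|\leq N^{1/2}}
\frac{|\sum_je^{2\pi ip\cdot X_j}|}{\prod_l\max(1,|p_l|)}=O(N^{-\beta/2}).
\]
Hence, for large $N$, every cube of side $N^{-\beta'}$, with
$\beta'=\beta/(4d+4)$, contains one of these points. Choose $X_{j_0}$ in the
cube centered at $(\sigma/2\pi,1/q,0,\dots,0)$. For integers $|r|\leq N^\delta$,
Taylor's formula gives
\[
S(\lambda+j_0+r)=\sigma+\frac{2\pi r}{q}+
O\big(N^{d\delta-\beta'}+N^{(d+1)\delta+\vartheta-1}\big)\pmod{2\pi}.
\]
The error tends to zero for $\delta=\min(\beta',1-\vartheta)/(2d+2)$. Together
with (\ref{high}), this proves (\ref{window}).

Let $\tilde D$ equal $D(\lambda)$ in the window and $D_0$ outside it, and put
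$\tilde U=e^{-2\pi i\kappa}K\tilde D$. Then $\|\tilde U-U_0\|\leq1/4q$. We apply
the Combes--Thomas argument \cite{CT}. Conjugation by $e^{aj}$ leaves diagonal
matrices unchanged. Since $f$ is analytic, it changes $K$ in norm by at most
$1/4q$ when $|a|\leq a_0$, for some $a_0>0$. By (\ref{gap}) and the Neumann
series,
\[
|(1-\tilde U)^{-1}_{jj'}|\leq2q\,e^{-a_0|j-j'|}.
\]
A solution of (\ref{eig}) with $\|u\|_w<\infty$ satisfies
$u=(1-\tilde U)^{-1}e^{-2\pi i\kappa}K(D-\tilde D)u$. The vector
$(D-\tilde D)u$ vanishes in the window, and $|u_j|\leq(1+|j|)\|u\|_w$.
Therefore
\be\label{barrier}
|u_j|\leq Ce^{-cN^\delta}\|u\|_w\qquad\mbox{for }|j-j_0|\leq N^\delta/2 .
\ee

\subsection{Exclusion of resonances}

Consider an inner box and two outer boxes on the ladder,
\[
B_0=[-3N,3N],\qquad B_\pm=\pm[\Lambda N/2,\,9\Lambda N].
\]
Let $w_N$ be the maximum of $\phi'(\lambda+j)$ over $j\in B_0$ and
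$\lambda\in[0,1]$. By (\ref{high}), we can fix an even integer $\Lambda$ such
that $\phi'(\lambda+j)\geq2w_N$ on $B_\pm$ for all $N$.

For a box $B$, let $\Pi_B$ be the projection onto it, and regard $f$ as a matrix
in the basis $e^{-ijt}$. Define the finite unitary matrices
$K_B=\exp(i\Pi_Bf\Pi_B)$ and $U_B(\lambda)=K_BD(\lambda)$ on $\ell^2(B)$. The
elements of $f$ and of $e^{isf}$, $0\leq s\leq1$, decay exponentially. So
Duhamel's formula gives $\|(K-K_B)\xi\|\leq Ce^{-cN}\|\xi\|$ for any $\xi$
supported in $B$ at a distance of at least $N$ from its complement.

Let $u$ solve (\ref{eig}), with $\|u\|_w<\infty$. We cut it at the centers of
two barriers. For $B_0$ the centers are taken in $\pm[N,2N]$. For $B_+$ they are
taken in $[\Lambda N,2\Lambda N]$ and $[4\Lambda N,8\Lambda N]$, and
symmetrically for $B_-$. Let $\Pi$ project onto the interval between the two
centers. Then
\[
(e^{2\pi i\kappa}-KD)\Pi u=[\Pi,K]Du .
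\]
The elements of $[\Pi,K]$ decay exponentially away from the two cuts, and near
the cuts $u$ obeys (\ref{barrier}). Replacing $K$ by $K_B$, we find that for
some $c_1>0$
\be\label{quasi}
{\rm dist}\big(e^{2\pi i\kappa},{\rm spec}\,U_B(\lambda)\big)\,\|\Pi u\|
\leq Ce^{-2c_1N^\delta}\|u\|_w .
\ee

Put $\eta_N=e^{-c_1N^\delta}$. Call $\kappa$ resonant at the scale $N$ if, for
some $\lambda\in[0,1]$, the distance in (\ref{quasi}) is at most $\eta_N$ both
for $B_0$ and for one of $B_\pm$. We estimate this set by comparing the
velocities of the eigenvalues, as was done for chains in \cite{SW,JSY}. Here the
velocities differ because the time scale is variable.

The matrices $U_B(\lambda)$ are unitary and analytic in $\lambda$. By Rellich's
theorem \cite{Ka}, their eigenvalues $e^{i\theta(\lambda)}$ and normalized
eigenvectors $\xi(\lambda)$ can be chosen analytic, and
\be\label{speed}
\frac{d\theta}{d\lambda}=\sum_{j\in B}\phi'(\lambda+j)|\xi_j|^2 .
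\ee
For a branch $\theta_0$ of the inner box and a branch $\theta_1$ of an outer
box, this gives
\[
0<\theta_0'\leq w_N,\qquad w_N\leq\theta_1'-\theta_0'\leq CN^\alpha .
\]
At a resonance, two such branches are within $2\eta_N$ of $2\pi\kappa$ modulo
$2\pi$. Their difference is then within $4\eta_N$ of $2\pi\Z$. This confines
$\lambda$ to at most $CN^\alpha$ intervals, each of length at most
$8\eta_N/w_N$. On each interval $\theta_0$ varies by at most $8\eta_N$. There
are $O(N^2)$ pairs of branches. So the resonant values of $2\pi\kappa$ are
covered by $CN^{2+\alpha}$ arcs of length $12\eta_N$. The series
$\sum_NN^{2+\alpha}\eta_N^s$ converges for every $s>0$. Hence the values of
$\kappa$ that are resonant at infinitely many scales form a set of Hausdorff
dimension zero.

Fix $\kappa$ outside this set. For all large $N$, by (\ref{quasi}), every
solution is bounded by $C\eta_N\|u\|_w$ either on $|j|\leq N$ or on
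$2\Lambda N\leq|j|\leq4\Lambda N$. On both regions it is at most $CN\|u\|_w$.
Taking $N=\lfloor|j'|/2\Lambda\rfloor$, we obtain
\be\label{pair}
|u_j|\,|u_{j'}|\leq C_\kappa e^{-c|j'|^\delta}\|u\|_w^2
\qquad\mbox{for }|j'|\geq4\Lambda|j| .
\ee
The finitely many small values of $|j'|$ are absorbed in $C_\kappa$. This
constant does not depend on $\lambda\in[0,1]$ or on $u$.

\subsection{Spectrum and energy}

Let $u\neq0$ be a solution with $\|u\|_w<\infty$, and fix $j$ with $u_j\neq0$.
Then (\ref{pair}) gives $|u_{j'}|\leq C_ue^{-c|j'|^\delta}$. By (\ref{high}) and
Theorem~1, $\lambda$ is an eigenvalue of $\hF$. Every spectral measure is thus
carried by the countable set of eigenvalues. This proves part (i).

For part (ii) we sum (\ref{pair}) over the eigenfunctions, as in \cite{GK}. Let
$\Phi^s$ be an orthonormal basis of eigenfunctions with quasienergies in
$[0,1)$, and let $u^s$ be their boundary amplitudes. By (\ref{trace}) and
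Bessel's inequality, $\sum_s|u_j^s|^2\leq C$ for all $j$. Hence
$\sum_s\|u^s\|_w^2\leq C$. Let $\Pi_j$ project onto the harmonic $j$, and let
$\varphi$ be a function supported in $[0,1)$ with $|\varphi|\leq1$. Since
$\|\Phi_j^s\|^2=\phi'(\lambda_s+j)|u_j^s|^2$, Eqs.~(\ref{high}) and
(\ref{pair}) give
\be\label{kernel}
\|\Pi_{j'}\varphi(\hF)\Pi_j\|\leq\sum_s\|\Phi_{j'}^s\|\,\|\Phi_j^s\|
\leq Ce^{-c|j'|^\delta}\qquad\mbox{for }|j'|\geq4\Lambda|j| .
\ee
The same bound holds for $\Pi_j\varphi(\hF)\Pi_{j'}$. From here on, the
constants may depend on $\kappa$.

Let $W$ multiply $\Phi_j$ by $1+|j|$. Divide the ladder into the blocks
$2^r\leq1+|j|<2^{r+1}$. The part of $\varphi(\hF)$ that connects the blocks $r$
and $r'$ has a norm of at most one. If $|r-r'|$ exceeds a fixed number,
(\ref{kernel}) bounds this norm by $C\exp(-c\,2^{\delta\max(r,r')})$. Schur's
test then gives $\|W\varphi(\hF)W^{-1}\|\leq C$. For a function supported in
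$[l,l+1)$, a shift of the ladder by $l$ gives the bound
$C(1+|l|)^2\sup|\varphi|$. We apply this to the restrictions of
$e^{-i\sigma\lambda}(\lambda+i)^{-4}$ to these intervals and sum over $l$. The
result, uniform in $\sigma\in\R$, is
\be\label{Wbound}
\|We^{-i\sigma\hF}\Phi\|\leq C\,\|W(\hF+i)^4\Phi\| .
\ee

Let $\psi(t)$ be the solution with the given initial state. Take
$\Phi=\chi\psi$, with a fixed real $\chi\in C_c^\infty(0,2\pi)$, $\chi\neq0$.
Since $\hF(\chi\psi)=-i\dot\chi\psi$, we have $(\hF+i)^4\Phi=\chi_1\psi$ with a
fixed smooth $\chi_1$. The norm $\|W\Phi\|$ is equivalent to the $H^1$ norm in
$t$, and $\|\dot\psi\|=\|H(t)\psi\|$. So, by (\ref{short}), the right hand side
of (\ref{Wbound}) is at most $C\|\psi(0)\|_\cD$. On the left,
$(e^{-i\sigma\hF}\Phi)(t)=\chi(t-\sigma)\psi(t)$ for
$\sigma<t<\sigma+2\pi$. Consequently
\[
\int\chi(t-\sigma)^2\,\|H(t)\psi(t)\|^2dt\leq C\|\psi(0)\|_\cD^2
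\qquad\mbox{for all }\sigma .
\]
Every interval of length $2\pi$ therefore contains a time $t'$ with
$\|\psi(t')\|_\cD\leq C\|\psi(0)\|_\cD$. By (\ref{short}), the same bound holds
at all times, with a larger constant. This is (\ref{bounded}), and Theorem~2 is
proved.

\section{Summary}

The map (\ref{map}) has been quantized in the physical time by the boundary
condition (\ref{bc}). The resulting Hamiltonian has the matrix elements of
\cite{IFZ} to the leading order in $\hbar$. Its Floquet problem is exactly the
eigenvalue problem of the energy--time quantum map, with the action replaced by
a phase that differs from it by $O(\hbar)$. For a period that grows as a
non-integer power of the energy, the analogy with Anderson localization is
replaced by a proof of pure point spectrum and of bounded energy, at any kick
strength. Two effects are responsible. Antiresonances form barriers on the
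photon ladder, and the variable time scale detunes the regions between them.

The results have the following limits. Theorem~2 concerns $H(t)$, and it is not
claimed for the operator (\ref{ifz}) itself. Integer exponents, including the
standard map, are not covered, because the highest derivative of a polynomial
action is not equidistributed. Condition (A) excludes non-integrable
singularities of the period, such as that of the Kepler map, and periods that
tend to zero. Finally, the proof gives stretched exponential decay and does not
determine the localization length.

\end{document}
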